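\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{conj}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newcommand{\ho}{\mathring{h}}
\newcommand{\ao}{\mathring{\alpha}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp pinching norms in hyperbolic spaces]
{Sharp Pinching Norms for Mean Curvature Flow of Arbitrary Codimension in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei and Xu proved that a complete submanifold of dimension $n\ge6$ in a hyperbolic space flows to a round point if its traceless second fundamental form $\ho$ is uniformly smaller than that of the tube with the same mean curvature. We replace the Hilbert--Schmidt norm in their theorem by a general class of norms. We characterize the norms for which the pinching is preserved, and prove that preservation implies convergence. This gives convergence theorems in every dimension $n\ge3$, all sharp on the tubes. For large $n$ they allow $|\ho|^2$ to exceed the Lei--Xu bound by a factor of order $n$. For $n=3$ they give the Liu--Xu--Zhao conjecture up to a term quadratic in the normal curvature, and hence prove it for flat normal bundles. We also show that the conjectured condition itself is not preserved when $n=3$.
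\end{abstract}

\maketitle

\section{Introduction}

A central question in submanifold geometry asks how much pinching of the second fundamental form forces a submanifold to be a sphere. Let $M^n$ be a connected submanifold of the simply connected space form $\mathbb F^{n+q}(c)$. We write $h$ for its second fundamental form, $H$ for its mean curvature vector, and $\ho=h-\frac1n g\otimes H$. The natural threshold is
\[
\alpha(n,|H|,c)=nc+\frac{n}{2(n-1)}|H|^2-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)c|H|^2},
\]
which appears in the topological sphere theorem of Shiohama and Xu \cite{SX}. We put $\ao=\alpha-\frac1n|H|^2$, so that $|h|^2<\alpha$ means $|\ho|^2<\ao$.

The mean curvature flow $\partial_tF=H$ turns pinching conditions into differentiable sphere theorems. Huisken \cite{Hu} showed that it contracts closed uniformly convex Euclidean hypersurfaces to round points. Andrews and Chen \cite{AC} did the same for closed hypersurfaces of positive Ricci curvature in hyperbolic spaces. In arbitrary codimension the basic result is due to Andrews and Baker \cite{AB} for $c=0$, and to Liu, Xu, Ye and Zhao \cite{LXYZ} for $c<0$.

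\begin{theorem}\label{known}
Let $M^n$ be a closed submanifold of $\mathbb F^{n+q}(c)$, $c\le0$, with $H\ne0$. Suppose that $|h|^2\le\frac49|H|^2+\frac32c$ if $n=3$, or $|h|^2\le\frac1{n-1}|H|^2+2c$ if $n\ge4$. Then the mean curvature flow contracts $M$ to a round point in finite time.
\end{theorem}

Liu, Xu and Zhao expected $\alpha$ to be the correct bound (see \cite{LX}).

\begin{conj}
Let $M^n$, $n\ge3$, be a complete submanifold of $\mathbb H^{n+q}(c)$ with $|H|^2+n^2c>0$ and $\sup_M(|\ho|^2-\ao)<0$. Then the mean curvature flow contracts $M$ to a round point in finite time.
\end{conj}

\begin{theorem}[Lei--Xu \cite{LX}]\label{leixu}
Conjecture A holds for $n\ge6$.
\end{theorem}

In Euclidean spaces, scalar pinching has recently been relaxed by Chow \cite{Ch} and by Nguyen and Vogiatzi \cite{NV}. We quote Theorem A of \cite{Ch}.

\begin{theorem}[Chow]\label{chow}
Let $M^n$, $n\ge10$, be a closed submanifold of $\R^{n+q}$ with $|\ho|^2+n|\ho(e,\cdot)|^2\le\frac1{n-1}|H|^2$ for all unit tangent vectors $e$. Then this inequality holds strictly along the flow for $t>0$, and $M$ contracts to a round point.
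\end{theorem}

Our aim is to weaken the hypothesis of Theorem \ref{leixu} and to reach dimension three. Let
\[
\|\ho\|=\max_{|e|=1}|\ho(e,e)|,\qquad |R^\perp|^2=\sum_{\alpha,\beta}\big|[h^\alpha,h^\beta]\big|^2,
\]
where the $h^\alpha$ are the shape operators in an orthonormal normal frame. For $n\ge4$, let $\theta_n$ be the positive root of
\begin{equation}\label{thetan}
(n-1)(n-2)\theta^2+(n-2)(n-3)\theta=2n.
\end{equation}
Then $\theta_4=1$ and $\frac2{n-1}<\theta_n\le\frac3{n-1}$.

\begin{mthm}
Let $F_0:M^n\to\mathbb H^{n+q}(c)$ be a complete immersed submanifold. Define $N\ge0$ by any one of the following formulas:
\begin{align*}
&\textup{(i)}\quad n=3,&N^2&=\max_{0\le\gamma\le1/4}\frac{|\ho|^2+\gamma|R^\perp|}{1+\gamma^2};\\
&\textup{(ii)}\quad n\ge4,&N^2&=\theta_n|\ho|^2+(1-\theta_n)\tfrac n{n-1}\|\ho\|^2;\\
&\textup{(iii)}\quad n\ge10,&N^2&=\tfrac1n|\ho|^2+\max_{|e|=1}|\ho(e,\cdot)|^2.
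\end{align*}
Assume that
\[
\sup_M(N^2-\ao)<0\quad\text{and}\quad |H|^2+n^2c>0.
\]
Then $M$ is compact, and the mean curvature flow starting from $F_0$ converges to a round point in finite time. Consequently $M$ is diffeomorphic to $\mathbb S^n$.
\end{mthm}

We have $|\ho(e,\cdot)|^2\le\frac{n-1}n|\ho|^2$ for unit $e$. Hence $N\le|\ho|$ in (ii) and (iii), and (ii) contains Theorem \ref{leixu}. The gain grows linearly with $n$. For instance, if $n$ is even and $\ho$ is a multiple of $\operatorname{diag}(1,-1,\dots,1,-1)$ in one normal direction, then (ii) admits $|\ho|^2=\frac{n-1}4\ao$.

In case (i), the inequality $|R^\perp|\le|\ho|^2$ gives, wherever $\ho\neq0$,
\[
N^2\le|\ho|^2+\min\Big\{\frac{|R^\perp|^2}{4|\ho|^2},\ \frac3{17}|R^\perp|\Big\}\le\frac{20}{17}|\ho|^2.
\]

\begin{corollary}
Conjecture A holds for $n\ge4$, and for $n=3$ when the initial normal bundle is flat. For $n=3$ and an arbitrary normal bundle, its conclusion holds if $|H|^2+9c>0$ and $\sup_M(|h|^2+\frac3{17}|R^\perp|-\alpha)<0$.
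\end{corollary}

Flatness of the normal bundle is in general lost under the flow \cite{Ku}; it is assumed here only at $t=0$. Normal curvature terms were introduced into pinching conditions for surfaces of codimension two by Baker and Nguyen \cite{BN}; see also \cite{PSX}.

The example used in \cite{LX} shows that $\ao$ is optimal in all three cases.

\begin{example}
A tube around a geodesic of $\mathbb H^{n+1}(c)$ has principal curvatures $\lambda,\dots,\lambda,-c/\lambda$ with $\lambda>\sqrt{-c}$. It is complete and noncompact, and it satisfies $|H|^2+n^2c>0$ and $N^2=|\ho|^2=\ao$.
\end{example}

The Main Theorem comes from a general statement about the \emph{admissible} norms of Definition \ref{adm}.

\begin{theorem}\label{general}
Let $n\ge3$, $c\le0$, and let $N$ be an admissible norm. The condition
\begin{equation}\label{pinch}
N(\ho)^2<\ao,\qquad |H|^2+n^2c>0
\end{equation}
is preserved by the flow of closed submanifolds of $\mathbb F^{n+q}(c)$ if and only if $N$ satisfies the algebraic inequality \eqref{star}, which does not involve $c$. In that case every closed submanifold satisfying \eqref{pinch} contracts to a round point.
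\end{theorem}

We verify \eqref{star} directly in cases (i) and (ii). In case (iii) we deduce it from the preservation statement in Theorem \ref{chow}. The constants in (i) and (ii) are the best possible for preservation.

\begin{theorem}\label{sharp}
Let $q\ge2$ and $c\le0$. Replace $|R^\perp|$ in \textup{(i)} by $\tau|R^\perp|$ with $0\le\tau<1$, or replace $\theta_n$ in \textup{(ii)} by $\theta\in[0,\theta_n)$. Then some closed submanifold satisfies \eqref{pinch} initially and violates it later. In particular, $|h|^2<\alpha$ is not preserved for $n=3$.
\end{theorem}

We do not settle Conjecture A for $n=3$ in full. Section \ref{final} explains the obstruction.

The main step of the proof is to solve \eqref{pinch} for $|H|$ and to study $U=\phi(N)^2-|H|^2$ for an explicit convex function $\phi$. We show that $U$ is a subsolution of the heat equation wherever $U\le0$. This gives preservation. On blow-up limits, the same inequality and the strong maximum principle give $|\ho|/|H|\to0$, so that no integral estimates are needed.

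\section{Notation and basic formulas}

Throughout, $n\ge3$ and $c\le0$. Let $V$ be the space of traceless symmetric bilinear maps $Z:\R^n\times\R^n\to\R^q$, with component matrices $Z^\alpha$. Put
\[
S_{\alpha\beta}=\langle Z^\alpha,Z^\beta\rangle,\qquad P=|Z|^2,\qquad
C(Z)=\big([Z^\alpha,Z^\beta]\big)_{\alpha,\beta},\qquad R=|C(Z)|,
\]
\[
(Z^\#)^\alpha=\sum_\beta[Z^\beta,[Z^\beta,Z^\alpha]],\qquad \cR(Z)=SZ+Z^\#,
\]
where $S$ acts on the index $\alpha$. Then $\langle Z,\cR(Z)\rangle=|S|^2+R^2$. Given a unit vector $\nu\in\R^q$, write
\[
Z^\parallel=\langle Z,\nu\rangle\nu,\qquad Z^\perp=Z-Z^\parallel,\qquad P_1=|Z^\parallel|^2,\qquad P_2=|Z^\perp|^2.
\]
Every finite family of symmetric matrices satisfies
\begin{equation}\label{matrix}
\big|[Z^\alpha,Z^\beta]\big|^2\le2|Z^\alpha|^2|Z^\beta|^2,\qquad |S|^2+R^2\le\tfrac32P^2,\qquad R\le P.
\end{equation}
These are, respectively, the inequalities of Chern--do Carmo--Kobayashi \cite{CDK}, of Li--Li \cite{LL}, and of Ge--Tang \cite{GT} and Lu \cite{Lu}.

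On a submanifold we take $Z=\ho$ and $\nu=H/|H|$. The Codazzi equation gives
\begin{equation}\label{codazzi}
\nabla_jH=\frac n{n-1}\sum_k\nabla_k\ho_{kj},\qquad |\nabla h|^2\ge\frac3{n+2}|\nabla H|^2.
\end{equation}
With the metric time derivative $\nabla_t$ of \cite{AB}, the evolution equations \cite{AB,Ba,LXYZ} give
\begin{align}
(\nabla_t-\Delta)\ho&=\cR(\ho)+\tfrac1n|H|^2\ho^\parallel-nc\,\ho,\label{evoh}\\
\heat|H|^2&=-2|\nabla H|^2+2|H|^2\big(P_1+\tfrac1n|H|^2+nc\big),\label{evoH}\\
\heat|\nabla^kh|^2&\le-2|\nabla^{k+1}h|^2+C_k|c||\nabla^kh|^2\label{evok}\\
&\qquad+C_k\sum_{i+j+l=k}|\nabla^ih||\nabla^jh||\nabla^lh||\nabla^kh|.\notag
\end{align}
For closed $M$ the maximal time $T$ is finite, and $|h|$ is unbounded as $t\to T$ \cite{AB,LXYZ}.

\begin{definition}\label{adm}
An $O(n)\times O(q)$-invariant semialgebraic norm $N$ on $V$ is \emph{admissible} if the following hold.
\begin{itemize}
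\item[(A1)] $N^2$ is the pointwise maximum of a family of quadratic forms $Q\ge\theta|\cdot|^2$, where $\theta>\frac{n+2}{2(n-1)^2}$. Moreover $N(Z)\ge\frac2{n-1}|Z|$.
\item[(A2)] If $Z$ takes its values in a line, then $\sqrt{\frac n{n-1}}\,\|Z\|\le N(Z)\le|Z|$.
\end{itemize}
A form $Q$ of the family is \emph{active} at $Z$ if $Q(Z)=N(Z)^2$.
\end{definition}

The three norms of the Main Theorem are admissible. In (ii) and (iii) the family is indexed by the unit vector $e$, and $\theta$ equals $\theta_n$ and $\frac1n$, respectively. In (i) the family is
\begin{equation}\label{Q3}
Q(Z)=\frac{|Z|^2+\gamma\langle\omega,C(Z)\rangle}{1+\gamma^2},\qquad 0\le\gamma\le\tfrac14,\quad|\omega|\le1,
\end{equation}
and $R\le P$ gives $\theta=\frac{12}{17}>\frac58$.

The inequality in Theorem \ref{general} is the following. For every $Z\ne0$, every form $Q$ active at $Z$, and every unit vector $\nu$,
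\begin{equation}\label{star}
Q(Z,\cR(Z))\le N^2P_1+(n-1)N^2E,\qquad\text{where } E=Q(Z,Z^\perp).
\end{equation}

\begin{lemma}\label{Elem}
If $N$ is admissible and $Q$ is active at $Z$, then $E\ge\theta P_2$ and $N^2-P_1\le2E-\theta P_2$.
\end{lemma}

\begin{proof}
The tensors $Z$ and $Z-2Z^\perp$ differ by an element of $O(q)$. Hence
\[
N^2\ge Q(Z-2Z^\perp)=N^2-4E+4Q(Z^\perp).
\]
By (A2), $P_1\ge Q(Z-Z^\perp)=N^2-2E+Q(Z^\perp)$. Now use $Q(Z^\perp)\ge\theta P_2$.
\end{proof}

\section{Estimates for the reaction terms}

\begin{proposition}\label{alg4}
The norm in \textup{(ii)} satisfies \eqref{star}.
\end{proposition}

\begin{proof}
Write $\theta=\theta_n$, $\kappa=(1-\theta)\frac n{n-1}$, $J=2\theta+\kappa$ and $\sigma=\|Z\|$. Then $N^2=\theta P+\kappa\sigma^2$, and \eqref{thetan} is equivalent to
\begin{equation}\label{thetaJ}
(n-1)\theta=2+2\theta/J.
\end{equation}
Let the active form correspond to $e_1$, and write $Z(e_1,e_1)=\sigma\xi$ with $|\xi|=1$. If $\psi$ is the angle between $\xi$ and $\nu$, then $E=\theta P_2+\kappa\sigma^2\sin^2\psi$.

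We first estimate $|S|^2+R^2$. Take $\nu$ as the first normal vector and diagonalize $Z^1$. Let $d$ be the difference between its largest and smallest eigenvalues. Then $d^2\le2P_1$ and $d\le2\sigma$, so $N^2\ge Jd^2/4$. Separating diagonal from off-diagonal entries gives
\[
\langle Z^1,Z^\beta\rangle^2+\big|[Z^1,Z^\beta]\big|^2\le\max\{P_1,d^2\}\,|Z^\beta|^2 .
\]
Applying the Li--Li inequality to $(Z^\beta)_{\beta>1}$, we obtain
\begin{equation}\label{first}
|S|^2+R^2\le P_1^2+2\max\{P_1,d^2\}P_2+\tfrac32P_2^2\le P^2+\big(d^2+\tfrac12P_2\big)P_2.
\end{equation}

Next we use the maximality of $e_1$, in the manner of Gauchman \cite{Ga}. The vector $e_1$ is an eigenvector of $Z^\xi=\langle Z,\xi\rangle$ with eigenvalue $\sigma$, and all eigenvalues $\mu_j$ of $Z^\xi$ lie in $[-\sigma,\sigma]$. In an eigenbasis, put $B=\sum_{j>1}|Z_{1j}|^2$. For $j>1$ the vector $Z_{1j}$ is orthogonal to $\xi$. Therefore $|Z^\xi|^2\le P-2B$, and
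\[
2B\le P_2+2B\sin^2\psi\le P_2+(n-1)N^2\sin^2\psi,
\]
because $2B\le P\le N^2/\theta$. It follows that
\begin{align*}
\langle\cR(Z)_{11},Z_{11}\rangle&=\sigma^2|Z^\xi|^2+2\sigma\sum_{j>1}(\sigma-\mu_j)|Z_{1j}|^2\\
&\le\sigma^2(P+2B)\le\sigma^2\big(P+P_2+(n-1)N^2\sin^2\psi\big).
\end{align*}
Together with \eqref{first}, this gives
\[
Q(Z,\cR(Z))\le N^2P_1+\big[N^2+\theta d^2+\tfrac\theta2P_2+\kappa\sigma^2\big]P_2+(n-1)N^2\kappa\sigma^2\sin^2\psi.
\]
The bracket is at most
\[
2N^2+\theta(d^2-P_1)\le2N^2+\tfrac\theta2d^2\le(2+2\theta/J)N^2=(n-1)\theta N^2 .
\]
This proves \eqref{star}.
\end{proof}

For $n=3$ we need a refined commutator estimate. It rests on the three-dimensional case of a lemma of Lu \cite{Lu}, whose short proof we include.

\begin{lemma}\label{comm}
Let $n=3$. Then $R^2\le4PP_2$. If $P_2\le P/3$, then $R^2\le4P_1P_2$.
\end{lemma}

\begin{proof}
Take $\nu$ as the first normal vector. Choose the others so that the $Z^\beta$, $\beta>1$, are orthogonal, with squared norms $s_2\ge s_3\ge\cdots$. On symmetric $3\times3$ matrices, the quadratic form $X\mapsto|[Z^1,X]|^2$ has trace $3P_1$ and eigenvalues at most $2P_1$. Thus
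\[
\sum_{\beta>1}\big|[Z^1,Z^\beta]\big|^2\le P_1(2s_2+s_3)\le P_1(P_2+s_2).
\]
By the first inequality in \eqref{matrix},
\[
R^2\le2P_1(P_2+s_2)+2(P_2^2-s_2^2)=2(P_2+s_2)(P-s_2).
\]
The right side is at most $4PP_2$. If $P_2\le P/3$, it is increasing in $s_2\in[0,P_2]$.
\end{proof}

\begin{proposition}\label{alg3}
The norm in \textup{(i)} satisfies \eqref{star}.
\end{proposition}

\begin{proof}
Normalize $N=1$, so that $P\le1$. An active form \eqref{Q3} has
\[
\gamma=\min\{R/2,\,1/4\},\qquad P+\gamma R=1+\gamma^2,
\]
and $\omega=C(Z)/R$ if $R>0$. With $X=\cR(Z)+2Z^\parallel$, inequality \eqref{star} reads $Q(Z,X)\le P_1+2$.

Diagonalizing $S$ and using \eqref{matrix}, we get $R^2\le2(P^2-|S|^2)$. Hence
\[
\langle Z,X\rangle\le P^2+\tfrac12R^2+2P_1.
\]
Suppose $R>0$, and write $X=S'Z+Z^\#$ with $S'=S+2\nu\otimes\nu\ge0$. In an eigenbasis of $S'$, the differential of $R$ satisfies
\[
R\,dR(S'Z)=\sum_{\alpha\ne\beta}(s'_\alpha+s'_\beta)\big|[Z^\alpha,Z^\beta]\big|^2\le(P+2)R^2 .
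\]
The gradient of $R$ at $Z$ is $2Z^\#/R$. It is also the gradient of the quadratic form $\langle\omega,C(\cdot)\rangle$, whose absolute value is at most $|\cdot|^2$. So its length is at most $2\sqrt P$, and $dR(Z^\#)\le2PR$. Therefore $dR(X)\le(3P+2)R$.

Whether or not $R=0$, we conclude that
\begin{align*}
&(1+\gamma^2)\big(Q(Z,X)-P_1-2\big)\\
&\quad\le P^2+\tfrac12R^2+2P_1+\tfrac\gamma2(3P+2)R-(P+\gamma R)(P_1+2)\\
&\quad=\tfrac12(1-\gamma^2)\big(R^2-\gamma R-2P_2\big).
\end{align*}
If $\gamma=R/2$, this is nonpositive, because $R^2\le4P_2$ by Lemma \ref{comm}.

Otherwise $\gamma=\frac14$ and $P=\frac{17}{16}-\frac R4\ge R$, so that $\frac12\le R\le\frac{17}{20}\le P$. We must show that $P_2\ge z:=\frac12R(R-\frac14)$. Note that $z\le0.255<P/3$. If $P_2<z$, Lemma \ref{comm} gives $R^2<4z(P-z)$. But
\[
R^2-4z(P-z)=R\big(R^3-\tfrac{19}{16}R+\tfrac{17}{32}\big)>0,
\]
since $R^3+\frac14+\frac14\ge3\cdot16^{-1/3}R>\frac{19}{16}R$. This contradiction finishes the proof.
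\end{proof}

\section{Preservation of the pinching condition}

Set $L_0=\sqrt{n(n-1)}$. For $L\ge L_0$ and $s\ge0$, define
\[
p=\frac{L^2-n}{2L},\qquad r=\frac{L^2+n}{2L},\qquad \phi(s)=\phi_L(s)=ps+\sqrt{r^2s^2-n^2c}.
\]
Then $p+r=L$, and $\phi$ is the larger root of
\begin{equation}\label{root}
\phi^2-2ps\phi-ns^2+n^2c=0.
\end{equation}
When $|H|^2+n^2c>0$, the number $\sqrt{\ao}$ is the positive root $s$ of
\begin{equation}\label{aoroot}
s^2+\frac{n-2}{L_0}|H|s=\frac{|H|^2}n+nc.
\end{equation}
Hence \eqref{pinch} is equivalent to $|H|>\phi_{L_0}(N)$.

\begin{lemma}\label{phi}
For $s>0$, the functions $\Gamma=\phi\phi'/s$ and $K=\frac12(\phi^2)''$ satisfy:
\begin{itemize}
\item[(a)] $\Gamma s^2\big(s^2+\frac1n\phi^2-nc\big)=\phi^2\big(s^2+\frac1n\phi^2+nc\big)$;
\item[(b)] $0<K\le L^2\le\Gamma\le\phi^2/s^2$, and $\phi^2\ge L^2s^2-n^2c$;
\item[(c)] $\frac1K+\frac3\Gamma\le\frac4{L^2}$.
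\end{itemize}
\end{lemma}

\begin{proof}
For (a), divide \eqref{root} by $s\phi$ and differentiate. Next let $u=rs/\sqrt{r^2s^2-n^2c}\in(0,1]$. Then $\phi/s=p+r/u$, $\phi'=p+ru$, and
\begin{align*}
\Gamma&=p^2+r^2+pr(u+u^{-1})=L^2+pr(1-u)^2/u,\\
K&=p^2+r^2+pr(3u-u^3)=L^2-pr(1-u)^2(2+u).
\end{align*}
This gives (b), whose last inequality follows by integrating $(\phi^2)'=2\Gamma s$. It also reduces (c) to $u(2+u)\Gamma\le3K$. Since $p^2+r^2\ge2pr$,
\[
3K-u(2+u)\Gamma\ge4pr(1+u)(1-u^2)\ge0.\qedhere
\]
\end{proof}

\begin{proposition}\label{sub}
Let $N$ be admissible and satisfy \eqref{star}. Along a mean curvature flow, put $U=\phi_L(N(\ho))^2-|H|^2$. Near any space-time point where $U\le0$, there is a smooth function $\tilde U\le U$ such that, at that point,
\[
\tilde U=U\qquad\text{and}\qquad\heat\tilde U\le0.
\]
If $L>L_0$ and $\ho\ne0$, the last inequality is strict unless $\nabla\ho=0$ and $P_2=0$ there.
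\end{proposition}

\begin{proof}
Extend orthonormal tangent and normal frames from the point by parallel transport, first in time and then along radial geodesics. In these frames $\ho$ is a $V$-valued function. Fix a form $Q$ that is active at the point.

Give $V^n$ the inner product $\sum_kQ(X_k,X_k')$. Choose $v=(v_1,\dots,v_n)$ of unit length with $\nabla_jH=|\nabla H|v_j$, and define
\[
\ell(X)=\frac n{n-1}\sum_{j,k}\langle X_k(e_k,e_j),v_j\rangle.
\]
By \eqref{codazzi}, $\ell(\nabla\ho)=|\nabla H|$. The tensor $\frac12(\delta_{ki}v_j+\delta_{kj}v_i)-\frac1n\delta_{ij}v_k$ has squared length $\frac{(n-1)(n+2)}{2n}$. So by (A1) the norm of $\ell$ satisfies
\begin{equation}\label{ell}
|\ell|_Q^2\le\frac{n(n+2)}{2(n-1)\theta}<L_0^2 .
\end{equation}

If $\ho=0$ at the point, take $\tilde U=L^2Q(\ho)-n^2c-|H|^2$. The claim then follows from Lemma \ref{phi}(b), \eqref{evoH}, \eqref{ell} and $|H|^2\ge-n^2c$.

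Now let $\ho\ne0$, and take $\tilde U=\phi\big(Q(\ho)^{1/2}\big)^2-|H|^2$. Decompose
\[
\nabla_k\ho=\zeta_k\ho/N+Y_k,\qquad Q(\ho,Y_k)=0.
\]
Put $y=|H|^2$, and evaluate $\phi,\Gamma,K$ at $N$. From \eqref{evoh}, \eqref{evoH} and \eqref{star},
\begin{equation}\label{heatU}
\tfrac12\heat\tilde U\le|\nabla H|^2-G+f(y),
\end{equation}
where
\begin{align*}
G&=K|\zeta|^2+\Gamma\sum_kQ(Y_k),\\
f(y)&=\Gamma N^2\Big(P_1+\frac yn-nc\Big)-\frac\Gamma n(y-L_0^2N^2)E-y\Big(P_1+\frac yn+nc\Big).
\end{align*}

\emph{Gradient terms.} Let $\ell_1$ be the restriction of $\ell$ to the subspace of tensors $(\zeta_k\ho/N)_k$, $\zeta\in\R^n$. Let $\ell_2$ be its restriction to the orthogonal complement. By (A1),
\[
|\ell_1|_Q^2\le\frac n{n-1}\frac{|\ho|^2}{N^2}\le\frac{L_0^2}4.
\]
The Cauchy--Schwarz inequality gives $|\nabla H|^2\le\mu G$, where
\[
\mu=\frac{|\ell_1|_Q^2}K+\frac{|\ell_2|_Q^2}\Gamma
=|\ell_1|_Q^2\Big(\frac1K-\frac1\Gamma\Big)+\frac{|\ell|_Q^2}\Gamma
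<\frac{L^2}4\Big(\frac1K+\frac3\Gamma\Big)\le1.
\]
Hence $|\nabla H|^2-G<0$ unless $\nabla\ho=0$.

\emph{Reaction terms.} For $y\ge\phi^2$ we have $y\ge\Gamma N^2$ and $y\ge-n^2c$. Thus
\[
f'(y)=\tfrac1n\Gamma(N^2-E)-P_1-\tfrac2ny-nc\le0,
\]
and it suffices to bound $f(\phi^2)$. Put $D=\phi^2-L_0^2N^2$. Then $0\le\phi^2-\Gamma N^2\le D$ and $\Gamma/n\ge n-1\ge2$. Lemmas \ref{phi}(a) and \ref{Elem} yield
\[
f(\phi^2)=(N^2-P_1)(\phi^2-\Gamma N^2)-\frac\Gamma nDE\le(2E-\theta P_2)D-2DE=-\theta DP_2.
\]
Finally, $D>0$ if $L>L_0$. The proposition now follows from \eqref{heatU}.
\end{proof}

\begin{theorem}\label{pres}
Let $N$ be admissible and satisfy \eqref{star}, and let $M_0$ be closed and satisfy \eqref{pinch}. Then there are $L>L_0$ and $\delta>0$ such that
\[
|H|^2\ge\phi_L(N)^2+\delta\qquad\text{on }M\times[0,T).
\]
In particular, \eqref{pinch} is preserved.
\end{theorem}

\begin{proof}
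By compactness, $U\le-\delta$ at $t=0$ for some $L>L_0$ and $\delta>0$. Let $0<\epsilon<\delta/(1+T)$. At a first point where $U=-\delta+\epsilon(1+t)$ we would have $\heat\tilde U\ge\epsilon$, contrary to Proposition \ref{sub}. Now let $\epsilon\to0$. The last assertion holds because $\phi_L\ge\phi_{L_0}$.
\end{proof}

We turn to the converse.

\begin{theorem}\label{nec}
Let $N$ be an invariant semialgebraic norm whose square is a maximum of nonnegative quadratic forms. If \eqref{star} fails, then for each $c\le0$ some closed submanifold of $\mathbb F^{n+q}(c)$ satisfies \eqref{pinch} initially and violates it later.
\end{theorem}

\begin{proof}
Inequality \eqref{star} is affine in $2Q(Z,\cdot)$, which is a subgradient of the convex function $N^2$. Being semialgebraic, $N$ is smooth off a closed null set. Every subgradient is a convex combination of limits of gradients at smooth points \cite[Theorem 2.5.1]{Cl}. So \eqref{star} fails, for some $\nu$, at a point $Z\ne0$ near which $N$ is smooth.

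We first take $c=0$. Put $h_0=Z+\frac1nL_0N(Z)\,g\otimes\nu$ and $W=L_0^2N^2-|H|^2$. Then $W(h_0)=0$. By \eqref{evoh} and \eqref{evoH}, the failure of \eqref{star} says that the reaction term $\rho$ of $W$ at $h_0$ is positive.

On the graph of a map $u:\R^n\to\R^q$, the value $W[u]$ is a continuous function of $(Du,D^2u)$, smooth near $(0,h_0)$. Let $\mathcal L$ be its derivative there with respect to $D^2u$. We have $\mathcal L\ne0$, since $\mathcal L(Z)>0$.

\emph{Step 1: a germ that leaves the cone.} Let $u_0=\frac12h_0(x,x)+p_4(x)$ with $p_4$ homogeneous of degree four. The function $W[u_0]$ is even, and its quadratic part is $\mathcal L(D^2p_4)$ plus a fixed form. The map $p_4\mapsto\mathcal L(D^2p_4)$ is onto the quadratic forms, because its adjoint is multiplication by a nonzero symbol. We may therefore arrange
\[
W[u_0]=-\epsilon|x|^2+O(|x|^4),\qquad 0<2n\epsilon<\rho.
\]
By symmetry $\nabla h=0$ at the origin. So any flow starting from this germ has $\partial_tW=\rho-2n\epsilon>0$ there.

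\emph{Step 2: closing up a nearby germ.} Choose a basis $\zeta_1,\dots,\zeta_n$ of $\R^n$ and vectors $z_i\in\R^q$ such that $T_i=\zeta_i\otimes\zeta_i\otimes z_i$ satisfies $\mathcal L(T_i)=1$. For small $\delta>0$ put
\[
u_1=u_0-\tfrac\delta2\sum_i\langle\zeta_i,x\rangle^2z_i.
\]
Then $W[u_1](0)<0$. Let $u_2$ describe the round $n$-sphere with the same tangent plane and mean curvature vector at the origin. The segment from $D^2u_1(0)$ to $D^2u_2(0)$ lies in $\{W<0\}$.

Take a logarithmic cutoff $\chi$, as in \cite{BH}: it equals $1$ near $0$, has small support, and makes $|x||D\chi|+|x|^2|D^2\chi|$ small. Then $\chi u_1+(1-\chi)u_2$ modifies the sphere into a closed submanifold with $W<0$. It agrees with the graph of $u_1$ over a ball $B$ about $0$, which we may take as small as we like.

\emph{Step 3: inserting the original germ.} Let $\eta$ be smooth and even, with $\eta=0$ on $[-1,1]$, $\eta''$ nondecreasing on $[0,\infty)$, and $\eta''=1$ on $[2,\infty)$. Fix a cutoff $\psi$ supported in $B$ and equal to $1$ on $\frac12B$. For small $\lambda>0$ set
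\[
v=u_0-\delta\lambda^2\sum_i\eta\big(\langle\zeta_i,x\rangle/\lambda\big)z_i,\qquad u=u_1+\psi(v-u_1),
\]
and write $b_i=\eta''(\langle\zeta_i,x\rangle/\lambda)$. Since $|\eta'(s)|\le|s|\eta''(s)$, on $\frac12B$ we have
\[
D^2u=D^2u_0-\delta\sum b_iT_i,\qquad |Du-Du_0|\le C\delta|x|\sum b_i.
\]
For small $\delta$ and $B$, independently of $\lambda$, this gives $W[u]\le W[u_0]-\frac\delta2\sum b_i$ there.

As $\lambda\to0$ we have $v\to u_1$ in $C^1(B)$. So on $B\setminus\frac12B$,
\[
D^2u=D^2u_0-\delta\sum(1-\psi+\psi b_i)T_i+o(1),\qquad |Du-Du_0|\le C\delta|x|+o(1).
\]
At each point of this annulus some $b_i$ equals $1$, so $W[u]<0$ there for small $\lambda$. We obtain a closed submanifold that contains the germ of $u_0$ and has $W<0$ except at the origin.

\emph{Step 4: perturbation.} By Step 1, the flow of this submanifold has $W>0$ somewhere at a small time $t_1>0$. Subtracting a small multiple of $\psi\langle\zeta_1,x\rangle^2z_1$ from $u$ makes $W<0$ everywhere initially. By continuous dependence, $W$ is still positive somewhere at time $t_1$. This settles $c=0$.

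Now transplant this submanifold into $\mathbb H^{n+q}(c')$ by the exponential map, with $c'<0$ close to $0$. By continuous dependence on the ambient metric, $|H|>\phi_{L_0}(N)$ holds initially and fails at time $t_1$. Rescaling the metric gives any prescribed $c<0$.
\end{proof}

\section{Gradient estimates}

In this section and the next, the flow is as in Theorem \ref{pres}. Constants may depend on $M_0$ and $N$. The following argument is adapted from Huisken and Sinestrari \cite{HS}.

\begin{theorem}\label{grad}
For every $k\ge0$ there is a constant $C_k$ such that $|\nabla^kh|\le C_k|H|^{k+1}$ on $M\times[0,T)$.
\end{theorem}

\begin{proof}
Since $|H|^2\ge\delta$, we have $|c|\le C|H|^2$. By (A1) and Theorem \ref{pres},
\[
|h|^2\le a_0|H|^2,\qquad a_0=\frac1n+\frac1{\theta n(n-1)}<\frac3{n+2}.
\]
Fix $a\in(a_0,\frac3{n+2})$. The function $w=a|H|^2-|h|^2$ is comparable to $|H|^2$. By \eqref{codazzi}--\eqref{evok} and Kato's inequality, there is $\epsilon>0$ such that
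\[
\heat w\ge\epsilon|\nabla h|^2-C|H|^4,\qquad \heat|\nabla h|\le C|H|^2|\nabla h|
\]
wherever $\nabla h\ne0$. At a new positive maximum of $|\nabla h|/w$, these give $\epsilon|\nabla h|^2\le C|H|^4$. This proves the case $k=1$.

Put $w_j=|\nabla^jh|^2/|H|^{2j+2}$, and suppose that $w_0,\dots,w_k$ are bounded for some $k\ge1$. We have $|\nabla|H|^2|\le C|H|^3$ and $|\heat|H|^2|\le C|H|^4$. So \eqref{evok} and Young's inequality yield
\[
\heat w_j\le|H|^2(-w_{j+1}+Cw_j+C),\qquad j=k,\ k+1.
\]
Hence $\heat\big(w_{k+1}+(C+1)w_k\big)\le|H|^2(C'-w_{k+1})$. The maximum principle then bounds $w_{k+1}$.
\end{proof}

\section{An estimate for the traceless second fundamental form}

We now apply the strong maximum principle to a blow-up limit. This is a familiar way of obtaining asymptotic estimates; compare \cite{Ch}.

\begin{theorem}\label{umb}
For every $\epsilon>0$ there is $H_\epsilon$ such that $|\ho|\le\epsilon|H|$ and $|\nabla H|\le\epsilon|H|^2$ wherever $|H|\ge H_\epsilon$.
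\end{theorem}

\begin{proof}
Consider points $(x_j,t_j)$ with $H_j=|H|(x_j,t_j)\to\infty$, and rescale the flow parabolically by $H_j$ about them. By Theorem \ref{grad}, $|\nabla|H|^{-1}|$ and $|\partial_t|H|^{-2}|$ are bounded. So on a backward parabolic neighborhood of fixed size, the rescaled flows have $\frac12\le|H|\le2$ and uniform bounds on all derivatives of $h$. On a smaller such neighborhood, a subsequence converges smoothly to a mean curvature flow in $\R^{n+q}$.

Define
\[
\Lambda=\lim_{A\to\infty}\ \sup\{N/|H|:\ |H|\ge A\}.
\]
Theorem \ref{pres} gives $\Lambda\le1/L<1/L_0$. Suppose $\Lambda>0$, and choose the points so that $N/|H|\to\Lambda$. On the limit flow, $U=\Lambda^{-2}N^2-|H|^2$ is nonpositive and vanishes at the base point.

Apply Proposition \ref{sub} with $c=0$ and with $\Lambda^{-1}$ in place of $L$. It shows that $U$ is a subsolution of the heat equation in the barrier sense. By the strong maximum principle, $U\equiv0$. Each support function then satisfies $\heat\tilde U\ge0$ at its point of contact. Hence $\nabla\ho=0$ and $P_2=0$ everywhere, and $\nabla H=0$ by \eqref{codazzi}.

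So $h$ is a parallel symmetric tensor times the parallel unit normal $\nu$. By the Ricci identity and the Gauss equation, its eigenvalues satisfy $\lambda_i\lambda_j(\lambda_i-\lambda_j)=0$. They are all positive, because (A2) gives
\[
\Big|\lambda_i-\frac{|H|}n\Big|\le\sqrt{\frac{n-1}n}\,N<\frac{|H|}n.
\]
Thus $\ho=0$, which contradicts $N=\Lambda|H|>0$.

Therefore $\Lambda=0$, which is the first estimate. Every limit flow as above is then totally umbilical, and so has $\nabla H=0$ by \eqref{codazzi}. This proves the second estimate.
\end{proof}

\section{Convergence}

\begin{proof}[Proof of Theorem \ref{general}]
The equivalence is the content of Theorems \ref{pres} and \ref{nec}. For the convergence, choose points with $H_j=|H|(x_j,t_j)\to\infty$. Let $B_j$ be the intrinsic ball of radius $4n/H_j$ about $x_j$ at time $t_j$.

By Theorem \ref{umb} and integration along geodesics, $|H|/H_j\to1$ and $|\ho|/H_j\to0$ uniformly on $B_j$. The Ricci curvature on $B_j$ is therefore $(1+o(1))(n-1)H_j^2/n^2$. Since $4>\pi$, Myers' argument shows that $B_j=M$ for large $j$. Then $M_{t_j}$ satisfies the hypothesis of Theorem \ref{known}, and the flow converges to a round point.
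\end{proof}

To treat complete submanifolds we need a lower bound for the Ricci curvature.

\begin{lemma}\label{ric}
For each norm in the Main Theorem, \eqref{pinch} implies $\operatorname{Ric}\ge\frac{n-1}2(\ao-N^2)$.
\end{lemma}

\begin{proof}
Fix a unit vector $e_1$, and put
\[
z=\sqrt{\tfrac n{n-1}}\,|\ho_{11}|,\qquad B=\sum_{j>1}|\ho_{1j}|^2,\qquad s=\sqrt{\ao}.
\]
Since $|\ho|^2\ge z^2+2B$, all three norms satisfy $N^2\ge z^2+\frac2{n-1}B$. In particular $z<s$. We also have $|H|=\phi_{L_0}(s)\ge L_0s$. The Gauss equation and \eqref{aoroot} now give
\begin{align*}
\tfrac n{n-1}\operatorname{Ric}(e_1)&\ge s^2-z^2+\tfrac{n-2}{L_0}|H|(s-z)-\tfrac n{n-1}B\\
&\ge\tfrac n2(s^2-z^2)-\tfrac n{n-1}B\ \ge\ \tfrac n2(s^2-N^2).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{ric} and Myers' theorem, $M$ is compact. The norms (i) and (ii) satisfy \eqref{star} by Propositions \ref{alg3} and \ref{alg4}. For the norm (iii), Theorem \ref{chow} says that \eqref{pinch} is preserved when $c=0$, so \eqref{star} holds by Theorem \ref{nec}. In each case Theorem \ref{general} applies.
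\end{proof}

\section{Final remarks}\label{final}

The limits of the method are visible on a two-parameter family. Let $Z(d,a)$ have the two nonzero components
\[
Z^1=d\,(e_1\otimes e_1-e_2\otimes e_2),\qquad Z^2=a\,(e_1\otimes e_2+e_2\otimes e_1),
\]
and let $\nu$ be the first normal vector. For $d,a\ge0$ we have $P_1=2d^2$, $P_2=2a^2$, $R=4da$, and
\[
\cR(Z(d,a))=Z(2d^3+4a^2d,\ 2a^3+4d^2a).
\]

\begin{proof}[Proof of Theorem \ref{sharp}]
Near $(d,a)=(1,0)$, the modified $N^2$ is a smooth function of the form $Jd^2+J'a^2+O(a^4)$. In case (i), $J=2$ and $J'=2(1+\tau^2)$. In case (ii), $J=2\theta+(1-\theta)\frac n{n-1}$ and $J'=2\theta$.

At $d=1$, the terms of order $a^2$ in \eqref{star} require
\[
4J+2J'\le(n-1)JJ'.
\]
In case (i) this means $\tau\ge1$. In case (ii) it means $(n-1)\theta\ge2+2\theta/J$, that is, $\theta\ge\theta_n$; see \eqref{thetan} and \eqref{thetaJ}. So \eqref{star} fails, and Theorem \ref{nec} applies.
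\end{proof}

The term $\theta_n|\ho|^2$ in (ii) cannot be dropped, even if one asks only for convergence. Indeed, the Veronese embedding $x\mapsto x\otimes x$ of $\R\mathrm P^n$ satisfies
\[
\frac n{n-1}\|\ho\|^2=\frac{|H|^2}{n(n+1)}<\frac{|H|^2}{n(n-1)}.
\]
A small copy of it in a hyperbolic space therefore satisfies \eqref{pinch} with $\theta=0$, although it is not a sphere.

Finally, no choice of norm in Theorem \ref{general} yields all of Conjecture A for $n=3$. Consider the ordinary differential equation given by the reaction terms in \eqref{evoh} and \eqref{evoH} with $c=0$. Inequality \eqref{star} makes the cone $6N^2\le|H|^2$ invariant under it. After normalizing $|H|=3$ and reparametrizing time, its restriction to the family above is
\[
d'=4a^2d,\qquad (a+d)'=a\big(2(a+d)^2-3\big).
\]
The point $a=d=\sqrt{3/8}$ has $6|\ho|^2=|H|^2$. Its trajectory tends to $a=0$, $d=\sqrt{3/2}$, which lies outside the cone by (A2). Hence $N>|\ho|$ at the starting point for every admissible norm satisfying \eqref{star}.

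Conjecture A thus remains open only for $n=3$, and only for initial data that have a point where $R^\perp\ne0$ and $\frac{17}{20}\ao\le|\ho|^2<\ao$.

\end{document}
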